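\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Am}{Am}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bK}{\mathbf K}
\newcommand{\oV}{\overline V}
\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\sP}{\mathscr P}
\newcommand{\sS}{\mathscr S}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
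\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{set-up}[theorem]{Set-up}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{theorem}

\begin{document}

\title[Base spaces of families of uniruled manifolds]{The Kebekus--Kov\'acs inequalities for families of uniruled manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Kebekus--Kov\'acs bound on variation, and birational isotriviality over special bases, to smooth projective families whose fibers have a maximal rationally connected fibration of relative dimension at most one, over a variety with a good minimal model. The base and the fibers may have any dimension, and the fibers may be arbitrary smooth birational models. The bound on the relative dimension is optimal.
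\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Viehweg's hyperbolicity conjecture, and its refinement by Kebekus and Kov\'acs, say that the Kodaira dimension of a variety limits the number of birational moduli in a smooth family over it.

We work over $\bC$. A \emph{smooth projective family} is a smooth projective morphism $f:U\to V$ with connected fibers between smooth quasi-projective varieties, and $\kappa(V)$ is the logarithmic Kodaira dimension. Let $\bK$ be an algebraic closure of $\bC(V)$ and $U_\bK$ the geometric generic fiber. The \emph{variation} $\Var(f)$ is the least transcendence degree over $\bC$ of an algebraically closed subfield $k\subseteq\bK$ such that $U_\bK$ is birational to a variety defined over $k$.

\begin{conjecture}[{Kebekus--Kov\'acs \cite[Conj.~1.6]{KK08}, in the form of \cite{Taj21}}]\label{conj:kk}
If the general fiber of a smooth projective family $f:U\to V$ has a good minimal model, then
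\begin{equation}\label{eq:KK}
\Var(f)<\dim V\ \text{ if }\kappa(V)=-\infty,\qquad
\Var(f)\le\kappa(V)\ \text{ if }\kappa(V)\ge0.
\end{equation}
\end{conjecture}

Taji proved this for $\dim V\le5$ in \cite{Taj21}, and later in all dimensions \cite{Taj23}. Varieties with a good minimal model are not uniruled, and the converse has recently been announced; see \cite[Thm.~1.1]{HJL26}, where it is attributed to OpenAI. It therefore remains to understand \eqref{eq:KK} for uniruled fibers.

Let $U_\bK\dashrightarrow S_\bK$ be the maximal rationally connected (MRC) fibration, and let $r(f)=\dim U_\bK-\dim S_\bK$. Conjecture~\ref{conj:kk} concerns the case $r(f)=0$. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $f:U\to V$ be a smooth projective family with $r(f)\le1$, and assume that $S_\bK$ has a good minimal model. Then the inequalities \eqref{eq:KK} hold. More precisely, $\Var(f)$ is at most the dimension of the core of $V$. In particular, $\Var(f)=0$ if $V$ is special in the sense of Campana.
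\end{theorem}

The hypothesis on $S_\bK$ is classical when $\dim S_\bK\le3$ or $S_\bK$ is of general type. By \cite[Thm.~1.1]{HJL26} it always holds, but our proofs do not use that preprint. The hypothesis $r(f)\le1$ cannot be relaxed: \eqref{eq:KK} fails for every value $r(f)\ge2$ (Proposition~\ref{prop:sharp}).

When $r(f)=1$, the variety $U_\bK$ is birational to a conic bundle over $S_\bK$, with a class $\alpha\in\Br(\bK(S))[2]$. Theorem~\ref{thm:main} bounds the variation of the whole fiber, that is, of $S_\bK$ together with $\alpha$. No fiber of $f$ is assumed to be an actual conic bundle, and nothing is assumed about the positivity or the singularities of the ramification divisor of $\alpha$.

For canonically polarized fibers, Conjecture~\ref{conj:kk} was proved by Kebekus and Kov\'acs over bases of dimension at most three \cite{KK08,KK10}. The general canonically polarized case follows from \cite{Taj16}. The case of maximal variation is due to Viehweg--Zuo \cite{VZ02}, Campana--P\u aun \cite{CP19} and Popa--Schnell \cite{PS17}. Wei and Wu \cite{WW20} treated fibers of general type and log smooth families of pairs of log general type. These results rest on the positivity of the (log) canonical bundle of the fibers, and Campana's isotriviality conjecture is likewise stated only for non-uniruled fibers \cite[Conj.~11]{Cam22}.

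\subsection{Brief review of the strategy of the proof}
We deduce Theorem~\ref{thm:main} from the following statement. A \emph{smooth compactification} $(\oV,D)$ is a smooth projective variety with a simple normal crossing (snc) divisor such that $V=\oV\smallsetminus D$.

\begin{theorem}[Existence of Viehweg--Zuo subsheaves]\label{thm:VZ}
In the situation of Theorem~\ref{thm:main}, assume that $\Var(f)>0$, and let $(\oV,D)$ be a smooth compactification. There are a field $\bC\subsetneq K_0\subseteq\bC(V)$, algebraically closed in $\bC(V)$, a transcendence basis $c_1,\dots,c_q$ of $K_0$, and a non-zero $\tau\in\Sym^N\Omega^1_{K_0/\bC}$ for some $N$, such that
\[
\tau,\ c_1\tau,\ \dots,\ c_q\tau\ \in\ H^0\big(\oV,\Sym^N\Omega^1_{\oV}(\log D)\big).
\]
\end{theorem}

\subsubsection{Hodge theoretic constructions}
Viehweg and Zuo map iterated Kodaira--Spencer classes to the Hodge bundles of a cyclic cover of the fiber, defined by a pluricanonical form; see \cite{VZ02} and \cite[Sect.~2]{Taj21}. Our fibers have no such forms. We use instead a pluricanonical form on $S_\bK$ with small poles along the ramification divisor of $\alpha$. Its pull-back to $U$ still has poles, and the main difficulty is to absorb them.

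To do so, we single out in each degeneration of the conics a \emph{central} component, around which the degree with respect to an ample divisor is balanced. Simple poles along the other components do not change coherent cohomology. Wherever a central component meets the polar divisor, the pull-back of every regular pluricanonical form of $S_\bK$ vanishes. Multiplying by a high power of such a form then removes the poles (Proposition~\ref{prop:poles}). This is the new ingredient of the paper.

\subsubsection{Positivity}
Suitable forms are provided by Kawamata's theorem \cite{Kaw85} when $S_\bK$ varies, and by a direct argument when only $\alpha$ varies. The passage from Theorem~\ref{thm:VZ} to Theorem~\ref{thm:main} follows Jabbusch--Kebekus \cite{JK11} and Taji \cite{Taj16}, \cite[Sect.~5]{Taj21}.

\subsection{Structure of the paper}
Section~\ref{sect:prelim} contains the results on degenerations of conics, and Section~\ref{sect:VZ} the Hodge theory. Theorems~\ref{thm:VZ} and~\ref{thm:main} are proved in Section~\ref{sect:pos}. Section~\ref{sect:final} shows that the bound on $r(f)$ is optimal.

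\section{Preliminary results and constructions}\label{sect:prelim}

\subsection{Logarithmic pluricanonical forms}
Let $K\subseteq L$ be finitely generated extensions of $\bC$, with $L/K$ of transcendence degree $d$. For a divisorial valuation $w$ of $L/\bC$, let $\Lambda_w\subseteq\Omega^1_{L/K}$ be the $\sO_w$-module generated by the forms $da/a$, $a\in L^\times$. These lattices are a special case of Temkin's K\"ahler seminorms \cite{Tem16}.

\begin{definition}
A pluricanonical form $\sigma\in(\Omega^d_{L/K})^{\otimes m}$ is \emph{logarithmic} if it lies in $(\bigwedge^d\Lambda_w)^{\otimes m}$ for every divisorial valuation $w$ of $L/\bC$.
\end{definition}

\begin{lemma}\label{lem:log}
\begin{enumerate}
\item Let $K'\subseteq L'$ be finitely generated fields with $K\subseteq K'$ and $L\subseteq L'$. The image in $(\Omega^d_{L'/K'})^{\otimes m}$ of a logarithmic form lies in $(\bigwedge^d\Lambda_{w'})^{\otimes m}$ for every divisorial valuation $w'$ of $L'$.
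\item If $w'$ is given by a component of the closed fiber of a smooth scheme $X$ over a divisorial valuation ring $R$ of $K'$, then $\Lambda_{w'}=\Omega^1_{X/R}\otimes\sO_{w'}$.
\item Let $\eta$ be a top degree form of $K/\bC$ with a simple pole along $w|_K$, or any non-zero one if $w|_K$ is trivial. Then $\sigma\in(\bigwedge^d\Lambda_w)^{\otimes m}$ if and only if $\sigma\otimes\eta^m$ has a pole of order at most $m$ along $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction of a divisorial valuation to a subfield is trivial or a multiple of a divisorial valuation. This gives (1). In (2), every element of $L'^\times$ is a unit times an element of $K'$.

Item (3) is clear if $w|_K$ is trivial. Otherwise, let $t$ be a uniformizer of $w|_K$. Choose units $y_i$ lifting a transcendence basis of the residue field of $w$, the first of which lie in $K$ and lift one for $w|_K$. In characteristic zero, $dt/t$ and the $dy_i$ are a basis of the absolute logarithmic forms at $w$. So $\Lambda_w$ is free on the remaining $dy_i$, and (3) follows.
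\end{proof}

In particular, products of logarithmic forms are logarithmic, and so are their roots in finite extensions of $L$. We need two sources of such forms.

\begin{lemma}\label{lem:sources}
\begin{enumerate}
\item If $\sS\to W$ is a weakly semistable morphism of projective varieties in the sense of \cite{AK00}, then every section of $\omega_{\sS/W}^m$ is logarithmic.
\item Let $S$ be smooth and projective, $T$ normal and projective, and $\sD\subset S\times T$ a relative effective Cartier divisor over $T$. Assume that $l\cdot\mult_s\sD_t\le m$ for all $(s,t)$. Then every section of $\mathrm{pr}_S^*\omega_S^m(l\sD)$ is logarithmic for $\bC(S\times T)/\bC(T)$. On the geometric generic fiber, it is regular along every divisorial valuation other than the components of $\sD$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the morphism is toroidal and equidimensional with reduced fibers. Hence $\omega_{\sS/W}$ is the relative logarithmic canonical sheaf, which is locally generated by a wedge product of forms $da/a$.

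In (2) the pairs $(S,\frac lm\sD_t)$ have multiplicity at most one, so they are canonical. The same holds on the geometric generic fiber. This gives the last assertion, and the condition at every $w$ that is trivial on $\bC(T)$. For any other $w$, take a smooth model $T'\to T$ on which $w|_{\bC(T)}$ is a divisor $H$. By inversion of adjunction, $(S\times T',S\times H+\frac lm\sD_{T'})$ is log canonical over the generic point of $H$. Now apply Lemma~\ref{lem:log}(3).
\end{proof}

\subsection{Centered families of rational curves}\label{subsect:centered}

\begin{set-up}\label{setup:conic}
Let $X\to B$ be a smooth projective family of relative dimension $d+1$, with an embedding $X\subseteq\bP^M\times B$. Let $\bC(B)\subseteq L\subset\bC(X)$ be a subfield such that $\bC(X)$ is the function field of a smooth conic $C$ over $L$. Let $\alpha\in\Br(L)[2]$ be the class of $C$, and let $e>0$ be the degree of the induced morphism $C\to\bP^M_L$.
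\end{set-up}

\begin{lemma}\label{lem:centered}
There are a smooth variety $Z$, projective over $B$, with $\bC(Z)$ finite over $L$, a family $\pi:\sC\to Z$ of nodal curves of genus zero, and a smooth $\bP^1$-fibration $P\to Z$, both with generic fiber $C_{\bC(Z)}$, such that the natural maps $\nu:\sC\to P$ and $\mu:\sC\to X$ are morphisms and the following holds.

Call the one-dimensional fibers of $\nu$ \emph{branches}, and measure degrees by $\mu^*\sO(1)$. Every branch has positive degree, and for each $z\in Z$ either
\begin{enumerate}
\item[(a)] all branches of $\sC_z$ have degree $<e/2$, or
\item[(b)] $\sC_z$ has exactly two branches, both of degree $e/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=\bP\big(H^0(\bP^1,\sO(e))^{\oplus(M+1)}\big)$ be the space of quasi-maps $\bP^1\dashrightarrow\bP^M$ of degree $e$, with its $\PGL_2$-action; compare \cite{KM10}. By the Hilbert--Mumford criterion, a quasi-map is stable if all its base points have multiplicity $<e/2$, and semistable if they have multiplicity $\le e/2$. The strictly semistable points with closed orbit are the constant maps with two base points of multiplicity $e/2$. They form a smooth closed subvariety $Q_0\subset Q^{ss}$.

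Let $\widetilde Q$ be the blow-up of $Q^{ss}$ along $Q_0$. By Kirwan \cite[Sect.~6]{Kir85}, for a suitable linearization its unstable locus is the strict transform of $Q^{ss}\smallsetminus Q^s$, all other points are stable, and the quotient is projective. Thus $[\widetilde Q^s/\PGL_2]$ is a proper Deligne--Mumford stack, and $\widetilde Q^s$ maps into $Q^s\cup Q_0$.

The map $C\to\bP^M_L$ is an $L$-point of this stack. It extends to a morphism from an alteration $Z$ of a model of $L$ that is projective over $B$. We obtain $P\to Z$, with a family of quasi-maps lying in $Q^s\cup Q_0$.

By properness of the stack of stable maps, after a further alteration the graph of $C\to X$ extends to a family of stable maps $(\nu,\mu):\sC\to P\times_BX$. Branches have positive degree by stability. The degree of the branch over $c\in P_z$ equals the multiplicity of $c$ as a base point. Indeed, both count the points of a general hyperplane section of a nearby smooth fiber that tend to $c$.
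\end{proof}

The component of $\sC_z$ that maps isomorphically onto $P_z$ is the \emph{central component}. We write $\mu_z:P_z\to X$ for the restriction of $\mu$ to it. Let $\sC^\circ\subseteq\sC$ be the complement of all branches. It is identified by $\nu$ with the complement in $P$ of the base locus.

The differential of $\nu$ is a section $\mathbf j$ of the line bundle
\[
\sN=\omega_{\sC/Z}\otimes\nu^*\omega_{P/Z}^{-1},
\]
and its zero set is $\sC\smallsetminus\sC^\circ$. On each fiber, $H^1(\sC_z,\sN)$ is dual to $H^0(\sC_z,\nu^*\omega_{P_z})=0$, and $\sN$ has total degree zero. So $H^0(\sC_z,\sN)$ is spanned by $\mathbf j$, and
\begin{equation}\label{eq:trace}
\mathbf j:\sO_Z\xrightarrow{\ \sim\ }\mathbf R\pi_*\sN,
\end{equation}
compatibly with base change.

\subsection{Absorbing the poles}

\begin{proposition}\label{prop:poles}
In Set-up~\ref{setup:conic}, let $\sigma_0$ and $\sigma$ be non-zero logarithmic pluricanonical forms for $L/\bC(B)$, of degrees $m_0$ and $m_1$. Assume that $\sigma_0$ is regular along every divisorial valuation of $L/\bC(B)$, and that $\sigma$ is regular along every such valuation at which $\alpha$ is unramified. Then, for $n\gg0$ and $m=m_1+nm_0$,
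\[
\sigma\sigma_0^n\otimes\mathbf j^m\in H^0\big(\sC,(\mu^*\Omega^d_{X/B}\otimes\sN)^{\otimes m}\big).
\]
\end{proposition}

\begin{proof}
Regard $\sigma_0$ and $\sigma$ as rational sections of tensor powers of $\Omega^d_{X/B}$. By Lemma~\ref{lem:log}, they are regular along the divisors that do not dominate $B$. Hence $\sigma_0$ is regular on $X$. Moreover, every polar divisor $F$ of $\sigma$ dominates $B$, and its valuation restricts to a positive multiple of a divisorial valuation of $L/\bC(B)$ at which $\alpha$ is ramified.

Let $X^\circ=\{\sigma_0\ne0\}$. Generically $\sigma_0$ is a multiple of a pure tensor power, and this is a closed condition. So on $X^\circ$ it determines a line subbundle of $\Omega^d_{X/B}\cong T_{X/B}\otimes\omega_{X/B}$. This is a regular foliation by curves on $X^\circ$. The general conic is tangent to it, and by continuity so is the image of every fiber of $\pi$.

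\begin{claim}\label{claim:immersion}
If $c\in P_z$ and $x=\mu_z(c)\in X^\circ$, then $c$ is not a base point and $\mu_z$ is an immersion at $c$. In particular, $z$ is of type (a).
\end{claim}

\noindent\emph{Proof of Claim~\ref{claim:immersion}.}
Choose a flow box around $x$, with a coordinate $y$ along the plaques such that $y(x)=0$. Let $\Gamma$ be the connected component of $\sC_z\cap\mu^{-1}(x)$ containing the point $c$ of the central component. A small connected neighborhood $\Sigma_z$ of $\Gamma$ in $\sC_z$ deforms to connected open sets $\Sigma_{z'}\subset\sC_{z'}$ that map into the flow box.

For general $z'$, the set $\Sigma_{z'}$ maps into a single plaque. It does so generically injectively, because $\bC(X)=L(C)$. Hence $y\circ\mu$ is injective on $\Sigma_{z'}$. Simple solutions of $y\circ\mu=y_0$ at smooth points of $\Sigma_z$ deform to $\Sigma_{z'}$. So for small general $y_0$ there is at most one solution on $\Sigma_z$.

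If $\mu_z$ is constant, then $\sC_z$ has at least two branches, since each has degree at most $e/2$. Each contains a non-contracted component meeting $\Gamma$, and we get two solutions. Therefore $\mu_z$ is non-constant. The central component then contributes as many solutions as the vanishing order of $y\circ\mu_z$ at $c$, and a branch at $c$ would contribute at least one more. This proves the claim.

\begin{claim}\label{claim:open}
If $x\in X^\circ\cap\mu(\sC^\circ)$, then $\mu(\sC^\circ)$ contains a Zariski neighborhood of $x$.
\end{claim}

\noindent\emph{Proof of Claim~\ref{claim:open}.}
Let $Z_x=\{z:x\in\mu_z(P_z)\}$. For every $z\in Z_x$, the curve $\mu_z(P_z)$ is the Zariski closure $\ell$ of the plaque through $x$. The map $\mu_z$ is a cover of degree at most $e$ of the normalization of $\ell$. By Claim~\ref{claim:immersion}, its ramification points and the base points of the quasi-map lie over the finite set $\ell\smallsetminus X^\circ$.

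There are only finitely many such covers. So the quasi-maps at points of $Z_x$ belong to finitely many orbits, all of them stable. Conversely, if $z$ lies over the image of $x$ in $B$ and its quasi-map belongs to one of these orbits, then $z\in Z_x$. Stable orbits are closed in $Q^{ss}$, so $Z_x$ is compact.

Over $Z_x$, with its reduced structure, the family of quasi-maps is \'etale locally constant. Hence $\sC^\circ\cap\mu^{-1}(x)$ is finite over $Z_x$, and thus compact. It is therefore a non-empty union of connected components of $\mu^{-1}(x)$.

Let $\sC\to X'\to X$ be the Stein factorization. We have shown that $\sC^\circ$ contains the fiber over some point $x'$ above $x$. By properness it contains the preimage of a neighborhood of $x'$. The finite surjection from the variety $X'$ onto the normal variety $X$ is open, and the claim follows.

\begin{claim}\label{claim:unram}
No polar divisor of $\sigma$ meets $X^\circ\cap\mu(\sC^\circ)$.
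\end{claim}

\noindent\emph{Proof of Claim~\ref{claim:unram}.}
Suppose that the polar divisor $F$ does. Write $\operatorname{ord}_F|_L=e_F\cdot v$, and let $S'\to B$ be a smooth model of $L$ on which $v$ is a divisor $H'$. The form $\sigma_0$ is regular along $H'$. If $e_F>1$, the differential of a local equation of $H'$ vanishes along $F$, and hence so does $\sigma_0$. Since $F$ meets $X^\circ$, we get $e_F=1$.

By Claim~\ref{claim:open}, the generic point of $F$ lies in $\mu(\sC^\circ)$. As $\mu$ is generically finite, $F$ is dominated by a prime divisor of $\sC^\circ$. The valuation of this divisor is non-trivial on $L$, so it is $\sC^\circ|_H$ for a prime divisor $H\subset Z$ dominating $H'$. Thus $F$ is swept out by the curves $\mu_z(P_z)$ for general $z\in H$. Their quasi-maps are stable by Claim~\ref{claim:immersion}.

The map $S'\dashrightarrow Q^{ss}/\!\!/\PGL_2$ given by $C$ is defined at the generic point of $H'$. So the curve $\mu_z(P_z)$ depends only on the image $s\in H'$ of $z$. The map $F\dashrightarrow H'$ contracts this curve to $s$. Hence the general fiber of $F\dashrightarrow H'$ is irreducible, and $\bC(H')$ is algebraically closed in $\bC(F)$.

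The class $\alpha$ vanishes in $\Br(\bC(X))$. Its residue along $F$ is $e_F$ times the image of its residue $\partial_v\alpha\in\bC(H')^\times/\bC(H')^{\times2}$. Therefore $\partial_v\alpha$ is a square in $\bC(F)$, and hence in $\bC(H')$. This contradicts the ramification of $\alpha$ at $v$, and proves the claim.

\smallskip
By Claim~\ref{claim:unram}, the section $\sigma\otimes\mathbf j^{m_1}$ is regular on $\sC^\circ\cap\mu^{-1}(X^\circ)$. The complement of this open set is the zero set of the regular section $\sigma_0\otimes\mathbf j^{m_0}$. So, for $n\gg0$, the product has non-negative order along every prime divisor of $\sC$. The variety $\sC$ is a local complete intersection that is smooth in codimension one, so it is normal. The proposition follows.
\end{proof}

\section{Constructing Viehweg--Zuo subsheaves}\label{sect:VZ}

This section reduces Theorem~\ref{thm:VZ} to the existence of the following data.

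\begin{set-up}\label{setup:forms}
Let $f:U\to V$ be a smooth projective family. Let $K\subset\bK$ be finitely generated over $\bC$, with transcendence basis $a_1,\dots,a_p$, where $p\ge1$, and put $a_0=1$. Let $S$ be a smooth projective geometrically integral $K$-variety of dimension $d$. Assume that $U_\bK$ is birational to a conic bundle over $S_\bK$ with class $\alpha$. Let $\sigma_0$ and $\sigma$ be non-zero pluricanonical forms for $K(S)/K$ such that
\begin{enumerate}
\item $\sigma_0$ is logarithmic, and regular on $S$;
\item $a_i\sigma$ is logarithmic for $0\le i\le p$;
\item $\sigma$ is regular along every divisorial valuation of $\bK(S)/\bK$ at which $\alpha$ is unramified.
\end{enumerate}
\end{set-up}

\begin{proposition}\label{prop:VZ}
In Set-up~\ref{setup:forms}, the conclusion of Theorem~\ref{thm:VZ} holds.
\end{proposition}

We first define the relevant Hodge bundles. Choose a finite extension $K'\subset\bK$ of $\bC(V)$ that contains $K$ and over which the birational conic bundle structure is defined. Let $B$ be the smooth locus of the normalization of $V$ in $K'$. Then $X=U\times_VB$ and $L=K'(S)$ are as in Set-up~\ref{setup:conic}. Fix $\sC\to Z$ as in Lemma~\ref{lem:centered}. Fix $n\ge1$, and the corresponding $m$, such that Proposition~\ref{prop:poles} applies to all the forms $a_i\sigma\sigma_0^n$.

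After replacing $K$ by a finite extension in $\bK$, we may write $a_i=b_i^m$ with $b_0=1$. We may also choose a smooth projective geometrically integral $K$-variety $Y$, generically finite over $S$, with a rational $d$-form $\omega$ such that $\omega^m=\sigma\sigma_0^n$. The forms $b_i\omega$ are logarithmic. Since $\sigma_0$ is regular, $\omega$ has poles of order less than one along every divisor of $Y$. So $\omega$ is regular on $Y$.

After a further finite extension, $K$ has a smooth projective model $W$ on which $H^d(Y)$ defines a variation of Hodge structures, with unipotent monodromy along an snc divisor $D_W$. Let
\[
\theta:\sE_k\longrightarrow\Omega^1_W(\log D_W)\otimes\sE_{k+1}
\]
be the system of Hodge bundles of its canonical extension. The generic fiber of $\sE_k$ is $H^k(Y,\Omega^{d-k}_{Y/K})$. This system is compatible with pull-back, and its iterates give elements $\theta^k(\omega)\in\Sym^k\Omega^1_{K/\bC}\otimes\sE_k$.

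By a \emph{test ring} we mean a discrete valuation ring $R$ that dominates the generic point of a prime divisor of $\oV$, and whose fraction field is a finite extension of $KK'$ in $\bK$. It comes with morphisms from $\Spec R$ to $\oV$ and to $W$.

\begin{proposition}\label{prop:Hodge}
For every test ring $R$ and all $i$ and $k$,
\[
b_i\,\theta^k(\omega)\in\big(\Sym^k\Omega^1_{\oV}(\log D)\big)_R\otimes_R(\sE_k)_R .
\]
\end{proposition}

We assume this for the moment and deduce Proposition~\ref{prop:VZ}.

\begin{proof}[Proof of Proposition~\ref{prop:VZ}]
Let $k\ge0$ be maximal with $\theta^k(\omega)\ne0$, and let $\sK=\ker(\theta|_{\sE_k})$. Then $\theta^k(\omega)\in\Sym^k\Omega^1_{K/\bC}\otimes\sK$. After blowing up $W$, we may assume that $\sK$ is a subbundle and that $(b_0:\dots:b_p)$ is a morphism $W\to\bP^p$. Let $A$ be the pull-back of the hyperplane $\{x_0=0\}$. It is big, and $\sO_W(A)\subset K$ is generated by the $b_i$.

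For unipotent monodromy, the dual of a subbundle contained in the kernel of the Higgs field is nef \cite[Thm.~1.2]{Zuo00}, \cite[Thm.~0.6]{Bru18}. Hence $\Sym^{2l}(\sK^*)\otimes\sO_W(lA)$ is generically generated by global sections for some $l\ge1$. Choose a section $\lambda$ such that
\[
\tau_1=\big\langle\lambda,(\theta^k\omega)^{2l}\big\rangle\in\Sym^{2lk}\Omega^1_{K/\bC}
\]
is non-zero. By Proposition~\ref{prop:Hodge}, $\sO_W(2lA)\cdot(\theta^k\omega)^{2l}$ is regular at every test ring. Each $b_i\lambda$ has poles bounded by $(l+1)A\le2lA$. Therefore $b_i\tau_1\in(\Sym^{2lk}\Omega^1_{\oV}(\log D))_R$ for all $i$ and all $R$.

Take a finite Galois extension of $\bC(V)$ containing $KK'$, with group $\Gamma$. With indeterminates $x_0,\dots,x_p$, put
\[
\tau=\prod_{\gamma\in\Gamma}\gamma(\tau_1),\qquad
\prod_{\gamma\in\Gamma}\Big(\sum_i\gamma(b_i)x_i\Big)=\sum_Ic_Ix^I .
\]
Then $\tau\neq0$ and the $c_I$ are defined over $\bC(V)$, and one of the $c_I$ equals $1$. Each $c_I\tau$ is regular in codimension one, so it is a global logarithmic symmetric differential on $(\oV,D)$.

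Let $K_0$ be the algebraic closure in $\bC(V)$ of the field generated by the $c_I$. Every $\gamma(b_i)$ is algebraic over $K_0$, and hence so is every field $\gamma(K)$. In particular $K_0\ne\bC$. Choose a transcendence basis $c_1,\dots,c_q$ of $K_0$ among the $c_I$. Then $\tau$ is a polynomial in the $dc_j$ whose coefficients are algebraic over $K_0$ and lie in $\bC(V)$. So they lie in $K_0$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Hodge}]
The assertion may be checked after extending $R$. Let $K''$ be its fraction field. By semistable reduction, we may assume that there is a projective semistable $R$-scheme $Z'$ whose generic fiber has a generically finite morphism onto $Y_{K''}$.

By Steenbrink \cite{Ste76}, the modules $H^k(Z',\Omega^{d-k}_{Z'/R}(\log))$, with logarithmic poles along the closed fiber, are the Hodge bundles of the canonical extension for $Z'$. The variation $H^d(Y)$ is a direct summand of that of $Z'$. So a class lies in $(\sE_k)_R$ if and only if its pull-back lies in $H^k(Z',\Omega^{d-k}_{Z'/R}(\log))$.

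By Lemma~\ref{lem:log}, $b_i\omega$ is regular along the closed fiber of $Z'$. Hence $b_i\omega\in(\sE_0)_R$. If $R$ lies over a component of $D$, then $\Omega^1_W(\log D_W)$ pulls back into $(\Omega^1_{\oV}(\log D))_R$, and we are done.

Now assume that $R$ lies over a divisor of $V$, so that $\Spec R$ maps to $B$. We may choose $Z'$ to have, in addition, a morphism to $Z$ over $B$ that is compatible with the inclusions of $L$. Put $\sC'=\sC\times_ZZ'$, and keep the notation $\pi$, $\sN$ and $\mu:\sC'\to X_R$. The scheme $\sC'$ is normal. By Proposition~\ref{prop:poles}, the $m$-th power of $b_i\omega\otimes\mathbf j$ is regular. We therefore obtain a section
\[
\zeta=b_i\omega\otimes\mathbf j\in H^0\big(\sC',\mu^*\Omega^d_{X_R/R}\otimes\sN\big)
=H^0\big(\sC',\mu^*(T_{X_R/R}\otimes\omega_{X_R/R})\otimes\sN\big).
\]
Contraction with $\zeta$, followed by pull-back of forms, gives maps
\[
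\mu^*\big(\Omega^{j+1}_{X_R/R}\otimes\omega_{X_R/R}^{-1}\big)\longrightarrow\Omega^j_{\sC'/R}\otimes\sN .
\]

At the generic point, $\mu$ is \'etale and $\zeta$ spans the tangent line to the fibers of $\pi$. Forms in the image are killed by contraction with $\zeta$, so generically they lie in $\pi^*\Omega^j_{Z'/R}\otimes\sN$. Outside a subset of codimension two in $\sC'$, both $\sC'\to Z'$ and $Z'\to\Spec R$ are smooth, and this subsheaf is a subbundle. By normality we obtain maps
\begin{equation}\label{eq:contraction}
\mu^*\big(\Omega^{j+1}_{X_R/R}\otimes\omega_{X_R/R}^{-1}\big)\longrightarrow\pi^*\Omega^j_{Z'/R}(\log)\otimes\sN .
\end{equation}
Taking cohomology and using \eqref{eq:trace}, we get $R$-linear maps
\[
\Phi_k:\ \mathcal F_k:=H^k\big(X_R,\Omega^{d+1-k}_{X_R/R}\otimes\omega_{X_R/R}^{-1}\big)\longrightarrow H^k\big(Z',\Omega^{d-k}_{Z'/R}(\log)\big).
\]
Here $\mathcal F_0=R$ and $\Phi_0(1)=b_i\omega$.

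It remains to compare the Higgs fields. For a smooth $K''$-variety $T$, consider the sequence
\begin{equation}\label{eq:Koszul}
0\to\Omega^1_{K''/\bC}\otimes\Omega^{j-1}_{T/K''}\to
\Omega^j_{T/\bC}\big/\big(\Omega^2_{K''/\bC}\wedge\Omega^{j-2}_{T/\bC}\big)\to\Omega^j_{T/K''}\to0 .
\end{equation}
For $T=Z'_{K''}$, its connecting maps are the Higgs field $\theta$ \cite{KO68}. For $T=X_{K''}$, twist the sequence by $\omega_{T/K''}^{-1}$ and call the connecting maps $\delta$. This second sequence is pulled back from the corresponding sequence of the smooth morphism $f$. Therefore
\[
\delta^k(1)\in(\Omega^1_V)_R^{\otimes k}\otimes_R(\mathcal F_k/\text{torsion}).
\]

Over $K''$, the construction of \eqref{eq:contraction} applies without change to forms relative to $\bC$. Contraction with $\zeta$ kills $\Omega^1_{K''/\bC}$. So it maps the twisted sequence \eqref{eq:Koszul} for $X_{K''}$ in degree $j+1$, pulled back by $\mu$, to the sequence for $Z'_{K''}$ in degree $j$, pulled back by $\pi$ and twisted by $\sN$. On the outer terms this map is \eqref{eq:contraction}, up to sign. Using \eqref{eq:trace} again, we find $\theta\circ\Phi_k=\pm(\mathrm{id}\otimes\Phi_{k+1})\circ\delta$. Hence
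\[
\theta^k(b_i\omega)=\pm(\mathrm{id}\otimes\Phi_k)\big(\delta^k(1)\big)\in(\Omega^1_V)_R^{\otimes k}\otimes_RH^k\big(Z',\Omega^{d-k}_{Z'/R}(\log)\big).
\]
Since $\theta$ is $K''$-linear, this is the assertion.
\end{proof}

\section{Positivity results}\label{sect:pos}

We now produce the data of Set-up~\ref{setup:forms}, beginning with the case of a constant MRC quotient.

\subsection{Divisors moving in a fixed variety}

\begin{lemma}\label{lem:group}
Every complex projective variety with a good minimal model is birational to a smooth projective variety $S$, with an action of an abelian variety $G$, that has the following property. Let $A$ be the cokernel of the induced map $G\to\Alb(S)$, and let $a:S\to A$ be the natural map. For every line bundle $\Theta$ on $A$ and all sufficiently large and divisible $m$, we have $H^0(S,\omega_S^m\otimes a^*\Theta^{-1})\ne0$.
\end{lemma}

\begin{proof}
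Let $S_{\min}\to I$ be the Iitaka fibration of a good minimal model, and let $F$ be its generic fiber, over $k=\bC(I)$. The Albanese map of $S_{\min}$ is a morphism, because its singularities are rational.

The variety $F$ has canonical singularities and torsion canonical class. By \cite[Thm.~8.3]{Kaw85}, its Albanese map is surjective and becomes, over $\overline k$, the projection of a product after a finite \'etale base change. Lift the invariant vector fields of $\Alb(F)$ to this product and average over the Galois group. This shows that $\Aut^0(F)$ acts transitively on $\Alb(F)$. As $F$ is not uniruled, $\Aut^0(F)$ is an abelian variety.

Its image in $\Alb(S_{\min})_k$ is of the form $G_k$ for an abelian subvariety $G\subseteq\Alb(S_{\min})$, by rigidity of abelian subvarieties. By Poincar\'e reducibility, there is a homomorphism $G_k\to\Aut^0(F)$ whose composite with $\Aut^0(F)\to G_k$ is multiplication by a positive integer. It defines an action of $G$ on the preimage $S^\circ$ of a dense open subset of $I$.

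Compose the Albanese map with a homomorphism $\Alb(S_{\min})\to G$ that restricts to an isogeny of $G$. We get an equivariant morphism $S^\circ\to G/\Phi$, with $\Phi$ finite. So $S^\circ\cong(G\times S_1^\circ)/\Phi$, where $S_1^\circ$ is a fiber. Put $S=(G\times S_1)/\Phi$, where $S_1$ is a $\Phi$-equivariant smooth projective model of $S_1^\circ$.

Then $A=\Alb(S_{\min})/G$, and $a$ contracts $F$. Hence $a$ factors rationally through the Iitaka fibration, which gives the required non-vanishing.
\end{proof}

\begin{proposition}\label{prop:divisor}
Let $S$ and $G$ be as in Lemma~\ref{lem:group}, and let $\Delta$ be an effective divisor on $S_\bK$. After replacing $\Delta$ by a translate under $G(\bK)$, the following holds. Let $T$ be the normalization of the closure of the image of $[\Delta]:\Spec\bK\to\operatorname{Div}(S)$, let $\sD\subset S\times T$ be the universal divisor, and let $\sA$ be very ample on $T$. There is $l\ge1$ such that, for all sufficiently large and divisible $m$,
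\[
H^0\big(S\times T,(\omega_S^m\boxtimes\sA^{-1})(l\sD)\big)\ne0 .
\]
\end{proposition}

Here $\operatorname{Div}(S)$ is the scheme of effective divisors on $S$. Its components are projective.

\begin{proof}
Specializing $\Delta$ gives an effective divisor $\Delta_0$ on $S$, defined over $\bC$ and algebraically equivalent to $\Delta$. Choose $s\in S(\bC)$ outside both divisors, and let $o:G\to S$ be its orbit map.

Two algebraically equivalent effective divisors on an abelian variety are linearly equivalent after a translation. Indeed, they are pulled back from algebraically equivalent ample divisors on the same quotient. So, after translating $\Delta$, we have $o^*\Delta\sim o^*\Delta_0$.

The map $o^*:\Pic^0(S)\to\Pic^0(G)$ is dual to $G\to\Alb(S)$. The identity component of its kernel is therefore $\Pic^0(A)$. Thus $l_0(\Delta-\Delta_0)\in\Pic^0(A)(\bK)$ for some $l_0\ge1$. By the see-saw principle,
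\[
\sO\big(l_0\sD-l_0(\Delta_0\times T)\big)\cong(a\times\mathrm{id})^*\sP
\]
for a line bundle $\sP$ on $A\times T$.

The bundles $\sO(\sD)|_{\{s\}\times T}$, for $s\in S$, are numerically equivalent, and we claim that they are ample. Let $T'\subseteq T$ be a positive-dimensional subvariety. The map $T\to\operatorname{Div}(S)$ is finite, and only finitely many divisors of a given degree have a given support. So some point $s$ lies on $\sD_t$ for some, but not all, $t\in T'$. Then $\sD|_{\{s\}\times T'}$ is a non-zero effective Cartier divisor. The Nakai--Moishezon criterion and induction on $\dim T'$ give the claim.

It follows that $\sP$ is ample over $A$, so $\Theta\otimes\sP$ is ample for a sufficiently ample $\Theta$ on $A$. Choose $l_1$ such that $(\Theta\otimes\sP)^{l_1}\otimes\sA^{-1}$ is globally generated, and put $l=l_0l_1$. Pull a general section back to $S\times T$. Multiply it by the equation of $l\Delta_0$ and by a non-zero section of $\omega_S^m\otimes a^*\Theta^{-l_1}$. This gives the required section.
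\end{proof}

\subsection{Proof of Theorem~\ref{thm:VZ}}
Let $k\subseteq\bK$ be an algebraically closed field of least transcendence degree over which $S_\bK$ is birationally defined. By specialization, the corresponding $k$-variety has a good minimal model.

\smallskip\noindent\emph{Case 1: $k\ne\bC$.}
If $r(f)=0$, replace $U$ by $U\times\bP^1$. So we may assume that $U_\bK$ is birational to a conic bundle over $S_\bK$. By weak semistable reduction \cite{AK00}, we may choose a weakly semistable model $\rho:\sS\to W$, where $K=\bC(W)$ has algebraic closure $k$. By the choice of $k$, we have $\Var(\rho)=\dim W$.

For a fiber space of smooth projective varieties whose geometric generic fiber has a good minimal model, Kawamata \cite[Thm.~1.1]{Kaw85} shows that the Iitaka dimension of the relative canonical bundle is at least the Kodaira dimension of the fiber plus the variation. Apply this to a resolution of $\sS$. By Fujita's lemma \cite[Prop.~1.14]{Mor87}, for a very ample $\sA$ on $W$ and some $m$ there is a non-zero section
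\[
\widetilde\sigma\in H^0(\sS,\omega^m_{\sS/W}\otimes\rho^*\sA^{-1}).
\]
Choose $s_0,\dots,s_p\in H^0(W,\sA)$ such that the $a_i=s_i/s_0$, $i\geq1$, form a transcendence basis of $K$. By Lemma~\ref{lem:sources}(1), the forms $\sigma=\sigma_0=s_0\widetilde\sigma$ are as in Set-up~\ref{setup:forms}. We conclude by Proposition~\ref{prop:VZ}.

\smallskip\noindent\emph{Case 2: $k=\bC$.}
As $\Var(f)>0$, we have $r(f)=1$. Choose $S$ as in Lemma~\ref{lem:group}. Then $U_\bK$ is birational to a conic bundle over $S_\bK$. Let $\alpha$ be its class and $\Delta\subset S_\bK$ the reduced ramification divisor of $\alpha$. After changing the map $U_\bK\dashrightarrow S_\bK$ by an element of $G(\bK)$, the conclusion of Proposition~\ref{prop:divisor} holds for $\Delta$.

Suppose that $T$ is a point, so that $\Delta$ is defined over $\bC$. By purity and the Kummer sequence, $\alpha$ comes from $H^2_{\text{\'et}}((S\smallsetminus\Delta)_\bK,\mu_2)=H^2_{\text{\'et}}(S\smallsetminus\Delta,\mu_2)$. So $\alpha$ is the image of a class $\alpha_0\in\Br(\bC(S))$. A general specialization of our conic is a conic over $\bC(S)$ with class $\alpha_0$. Conics with the same class are isomorphic, so $\Var(f)=0$, contrary to our assumption.

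Hence $K=\bC(T)\subset\bK$ is different from $\bC$. Take a section $\widetilde\sigma$ from Proposition~\ref{prop:divisor}, with $m\ge l\cdot\max_{s,t}\mult_s\sD_t$. Define $a_i=s_i/s_0$ and $\sigma=s_0\widetilde\sigma$ as in Case~1, and let $\sigma_0$ be a non-zero pluricanonical form on $S$. By Lemma~\ref{lem:sources}(2), these data are as in Set-up~\ref{setup:forms}. We again conclude by Proposition~\ref{prop:VZ}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
Recall that $V$ is \emph{special} if $\kappa(\sL)<q$ for all $q\ge1$ and all invertible subsheaves $\sL\subseteq\Omega^q_{\oV}(\log D)$.

We use the following theorem of Campana and P\u aun \cite[Thm.~7.11]{CP19}; see also \cite[Sect.~5]{Taj16}. Let $(W_0,\Delta_{W_0})$ be a smooth projective orbifold pair with snc support. If, on an adapted cover, a tensor power of its orbifold cotangent bundle contains the pull-back of a big line bundle, then $K_{W_0}+\Delta_{W_0}$ is big.

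\begin{claim}\label{claim:special}
If $V$ is special, then $\Var(f)=0$.
\end{claim}

\noindent\emph{Proof of Claim~\ref{claim:special}.}
Otherwise, take $K_0$, $c_i$ and $\tau$ from Theorem~\ref{thm:VZ}. By flattening, the inclusion $K_0\subseteq\bC(V)$ is induced by an equidimensional morphism $g:\widetilde V\to W_0$. Here $W_0$ is smooth and projective, and $\widetilde V\to\oV$ is a birational morphism from a normal projective variety.

For a prime divisor $H\subset W_0$, let $m_H$ be the least multiplicity of a component of $g^*H$ not lying over $D$. Put $m_H=\infty$ if there is no such component. We have $m_H=1$ unless $H$ lies in a fixed proper closed subset. After blowing up this subset to an snc divisor and taking the normalized base change, the divisor $\Delta_{W_0}=\sum(1-1/m_H)H$ has snc support.

Suppose that $m_H<\infty$. At a general point of a component attaining it, $g$ is given by $w_1=x_1^{m_H}$ and $w_j=x_j$ for $2\le j\le q$. So $\tau$ and the $c_i\tau$ are polynomials in $d(w_1^{1/m_H}),dw_2,\dots,dw_q$, with coefficients holomorphic in $w_1^{1/m_H},w_2,\dots,w_q$. If $m_H=\infty$, the same computation at any component shows that they are logarithmic along $H$.

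Thus $\tau$ and the $c_i\tau$ are sections of the $N$-th symmetric power of the orbifold cotangent bundle. Multiplication by $\tau$ embeds into it the pull-back of $\sO_{W_0}(A_0)$, where $A_0$ is the least divisor bounding the poles of $1,c_1,\dots,c_q$. The divisor $A_0$ is big, so $K_{W_0}+\Delta_{W_0}$ is big.

Let $\sL\subseteq\Omega^q_{\oV}(\log D)$ be the saturated invertible subsheaf defined by $g^*\omega_{W_0}$. As $g$ is equidimensional, every prime divisor of $\oV$ dominates either $W_0$ or a divisor of $W_0$. By the definition of $m_H$, sections of $l(K_{W_0}+\Delta_{W_0})$ pull back to sections of $\sL^l$ for all sufficiently divisible $l$. Hence $\kappa(\sL)\ge q$. This contradiction proves the claim.

\smallskip
For arbitrary $V$, we use Campana's core \cite{Cam11}, as in \cite[Sect.~5]{Taj21}. After a proper birational modification of $V$, it is a dominant morphism $c:V\to C(V)$ whose very general fibers are irreducible and special. It satisfies $\dim C(V)\le\kappa(V)$ if $\kappa(V)\ge0$, and $\dim C(V)<\dim V$ unless $V$ is of log general type.

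Let $k\subseteq\bK$ be the algebraic closure of $\bC(C(V))$. Under a suitable field isomorphism $k\cong\bC$, the geometric generic fiber of $c$ is a very general fiber, so it is special. The restriction of $f$ to it is a smooth projective family over $k$, with the same geometric generic fiber $U_\bK$. By Claim~\ref{claim:special}, $U_\bK$ is birationally defined over $k$. Hence $\Var(f)\le\dim C(V)$, and \eqref{eq:KK} follows.\qed

\section{Concluding remarks and further questions}\label{sect:final}

We finish by checking that Theorem~\ref{thm:main} covers all values of $r(f)$ for which it can hold.

\begin{proposition}\label{prop:sharp}
For every $r\ge2$ there is a smooth projective family $f:U\to V$ with $r(f)=r$ and $\dim S_\bK=2$, such that $\kappa(V)=0$ and $\Var(f)=1$.
\end{proposition}

The example rests on Kuznetsov's observation \cite{Kuz21} that the smoothness of a sextic del Pezzo fibration is tested separately on a double and a triple cover of its base. We use the family of such surfaces with a fixed anticanonical elliptic curve, which goes back to Looijenga and Friedman--Morgan; see \cite{FM02}. The birational invariants below are also known; see \cite{Blu10,AB18,KY25}. We prove what we need.

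Let $Y$ be a smooth sextic del Pezzo surface over a field $k\supseteq\bC$. Its two classes of twisted cubics and its three classes of conics define \'etale algebras $k_1$ and $k_2$, of degrees $2$ and $3$. The group
\[
\Am(Y)=\Pic(Y_{\overline k})^{\operatorname{Gal}}/\Pic(Y)=\ker\big(\Br(k)\to\Br(k(Y))\big)
\]
is a stable birational invariant. An invariant class is killed in $\Am(Y)$ by its number of sections, which is $3$ for a twisted cubic class and $2$ for a conic class.

\begin{lemma}\label{lem:Am}
Assume that $k_1$ and $k_2$ are fields, that $\Am(Y_{k_1})$ has an element of order $3$, and that $\Am(Y_{k_2})$ has an element of order $2$. Then every sextic del Pezzo surface $Y'$ that is stably birational to $Y$ has $k_1'\cong k_1$ and $k_2'\cong k_2$.
\end{lemma}

\begin{proof}
Let $k'/k$ be a field extension. The quotient of the geometric Picard group of $Y'$ by the span of the three conic classes is $\mathbb Z$, and the two cubic classes map to $\pm1$. So if $k_1'\otimes k'$ is a field, every invariant class over $k'$ is a combination of orbit sums of conic classes. By corestriction, $2\Am(Y'_{k'})=0$.

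The quotient by the span of the two cubic classes is $\mathbb Z^3/\mathbb Z(1,1,1)$, with the permutation action on the conic classes. In the same way, $3\Am(Y'_{k'})=0$ if $k_2'\otimes k'$ is a field.

Taking $k'=k$, the same argument for $Y$ gives $\Am(Y')=\Am(Y)=0$. Taking $k'=k_i$ shows that $k_i'\otimes k_i$ is not a field. It remains to see that $k_i'$ is a field, since it then has a root in $k_i$ and so is isomorphic to it.

If $k_1'$ is split, both cubic classes of $Y'$ are line bundles over $k$, because $\Am(Y')=0$. Then $Y'$ is a blow-up of $\bP^2_k$. If $k_2'$ is not a field, some conic class is a line bundle over $k$. Hence so is its difference with $-K_{Y'}$, and $Y'$ is birational to a quadric surface, so it has a point of degree at most two. In both cases $\Am(Y'_{k_1})$ is killed by $2$, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
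\emph{Step 1: a family of sextic del Pezzo surfaces.}
Fix an elliptic curve $J$ with origin $o$, and let $\Xi=6o\in\Pic^6(J)$. Let $P_1\cong\bP^1$ parametrize unordered pairs $\{M,M'\}$ in $\Pic^3(J)$ with sum $\Xi$. Let $P_2\cong\bP^2$ parametrize unordered triples $\{N,N',N''\}$ in $\Pic^2(J)$ with sum $\Xi$. Marking one member gives covers $\widetilde P_i\to P_i$ of degree $i+1$, with branch divisors $B_i$. Let $P_2^\circ$ be the complement of the nine triples with $N=N'=N''$.

Take $\{M,M'\}$ and a triple with a marked member $N\notin\{N',N''\}$. Such marked triples form an \'etale cover of $P_2^\circ$. Embed $J$ in $\bP^3$ by $\Xi-N$, and let $Q\supset J$ be the quadric whose rulings cut out $N'$ and $N''$. Write $M=N+x$ and $M'=N+x'$. Let $Y$ be the blow-up of $Q$ along the subscheme $\xi=x+x'\subset J$.

Since $N\notin\{N',N''\}$, the line spanned by $\xi$ is not contained in $Q$. So $Y$ is a divisor of type $(1,1)$ in $Q\times|N|^\vee$. It is a sextic del Pezzo surface with anticanonical curve $J$. It has a node at the vertex of $Q$ if $N'=N''$, a different node over $\xi$ if $M=M'$, and no other singularities.

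At these nodes the family has local equation $uv+z^2=\delta$, where $\delta$ is a reduced equation of $B_2$ or $B_1$, respectively. For the first node this holds because the vertex is not in the base locus $J$ of the pencil of quadrics. For the second, it is a chart of the blow-up of the ideal $(v,z^2-\delta)$.

If $N,N',N''$ are distinct, then $Y$ is a divisor of type $(1,1,1)$ in $|N|^\vee\times|N'|^\vee\times|N''|^\vee$ containing $J$. By the base point free pencil trick, these divisors form a pencil. The twisted cubic classes of a smooth member restrict to $\{M,M'\}$ on $J$. So the identification of this pencil with $P_1$ does not depend on the marking. This is a descent datum, and it is effective since $-K_Y$ is ample.

We obtain a flat projective family $\sY\to P_1\times P_2^\circ$ with the following property.
\begin{itemize}
\item[$(*)$] If the two components of a morphism from a smooth variety to $P_1\times P_2^\circ$ are transversal to $B_1$ and $B_2$, respectively, then the pull-back of $\sY$ has smooth total space.
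\end{itemize}
Translations by $J[6]$ preserve $\Xi$, so $J[6]$ acts on $\sY$. It acts on $P_i$ through its factor $J[i+1]$.

\smallskip\noindent\emph{Step 2: twisting.}
Let $E$ be an elliptic curve not isogenous to $J$, and identify $E[6]$ with $J[6]$. Choose non-constant $J[i+1]$-equivariant maps $\psi_1:E\to P_1$ and $\psi_2:E\to P_2^\circ$, transversal to $B_i$, such that $d_i=\deg\psi_i^*\sO(1)$ satisfy $3\nmid d_1$ and $2\nmid d_2$.

These exist. They correspond to sections of a projective bundle over the curve $E/E[i+1]$. General sections of a sufficiently positive twist of the underlying vector bundle are transversal by Bertini's theorem, and twisting by a point changes $d_i$ by $(i+1)^2$.

The curve $C_i=E\times_{P_i}\widetilde P_i\subset E\times\Pic^{4-i}(J)$ is smooth, of degrees $i+1$ and $d_i$ over the two factors. Since $E$ and $J$ are not isogenous, it is an ample divisor, and hence connected.

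Let $J[6]=J[2]\times J[3]$ act on $E\times E$ factorwise by translations, and put
\[
\sX=\big((\psi_1\times\psi_2)^*\sY\big)/J[6]\longrightarrow E/E[2]\times E/E[3]\cong E\times E .
\]
For its generic fiber, $k_1$ and $k_2$ are the function fields of $(C_1\times E)/J[6]$ and $(E\times C_2)/J[6]$. Their branch loci are $D_1\times E$ and $E\times D_2$, with $D_i$ finite and non-empty.

We verify the hypotheses of Lemma~\ref{lem:Am}. Suppose that the tautological class over $k_i$ is represented by a line bundle. Restrict it to the anticanonical curve, extend it and pull it back. We get a line bundle $\sL$ on $J\times C_i\times E$ whose restriction to $J\times\{c\}\times\{y\}$ is the image of $c$ in $\Pic^{4-i}(J)$. It is invariant under $J[4-i]$, which acts trivially on $C_i$ and by translations on $J$ and $E$.

Send $(x,y)\in J\times E$ to the norm of $\sL|_{\{x\}\times C_i\times\{y\}}$ along $C_i\to\Pic^{4-i}(J)$. This is a $J[4-i]$-invariant morphism to a torsor under $J$. It is independent of $y$, as $E$ and $J$ are not isogenous. By the see-saw principle it equals $\pm d_ix$ plus a constant. So $d_i$ kills $J[4-i]$, which contradicts the choice of $d_i$.

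\smallskip\noindent\emph{Step 3: the family.}
Let $j:\Gamma\to E$ be a cover of degree $5$ by a curve of genus at least two, and put $V=E$. Let $U$ be the pull-back of $\sX$ under
\[
E\times\Gamma\times V\to E\times E,\qquad(x,c,t)\mapsto(x,\ x+j(c)+t).
\]
For each $t$, both components are submersions $E\times\Gamma\to E$. By $(*)$, every fiber $U_t$ is smooth. As $U\to V$ is flat, it is a smooth projective family. The MRC quotient of $U_t$ is $E\times\Gamma$.

The hypotheses of Lemma~\ref{lem:Am} are preserved by a field extension of degree $5$. So they hold for the generic fiber of $U_t\to E\times\Gamma$. Its two branch curves are $D_1\times\Gamma$ and $H_t=\{x+j(c)+t\in D_2\}$.

A birational map $U_t\times\bP^{r-2}\dashrightarrow U_{t'}\times\bP^{r-2}$ induces a birational self-map $g$ of $E\times\Gamma$. It is biregular, since this surface contains no rational curves. By Lemma~\ref{lem:Am}, $g$ preserves $D_1\times\Gamma$ and carries $H_t$ to $H_{t'}$. Write $g(x,c)=(\phi(x)+b(c),\gamma(c))$, with $\phi$ a group automorphism of $E$. The first condition forces $b$ to be constant, and leaves only finitely many possibilities for $g$.

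The assignment $t\mapsto H_t$ is finite-to-one. So each fiber of $f:U\times\bP^{r-2}\to V$ is birational to only finitely many others, and $\Var(f)=1$.
\end{proof}

The fibers in Proposition~\ref{prop:sharp} have dimension at least four. Our methods do not decide the following question when $r(f)\in\{2,3\}$.

\begin{question}
Do the inequalities \eqref{eq:KK} hold for all smooth projective families of threefolds?
\end{question}

\end{document}
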